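# A short proof of the boundary growth theorem for the singular Lane–Emden–Fowler equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Li and Zhang determined the growth of solutions of $-\Delta u=f u^{-\gamma}$ at a Lipschitz boundary point in terms of the frequency of a cone. Their proof uses a linear and a nonlinear boundary Harnack principle, an existence theorem and a dyadic iteration. We prove their theorem using only the first eigenvalue and eigenfunction of the cone's cross-section, the second derivative test and the mean value inequality. The upper bound comes from Carleman's differential inequality for $(u-|X|^{2/(1+\gamma)})_+$ and needs no boundary regularity. The same argument improves the estimate for critical cones.

## 1. Introduction

### The theorem

Let $n\ge2$, $\gamma>0$ and
$$\alpha=\frac2{1+\gamma}\in(0,2),\qquad\text{so that}\quad (r^\alpha)^{-\gamma}=r^{\alpha-2}.$$
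Let $g:\mathbb R^{n-1}\to\mathbb R$ be $L$-Lipschitz with $g(0)=0$, let $\Gamma$ be its graph, and put
$$D_R=\{(x',x_n):|x'|<R,\ 0<x_n-g(x')<R\}.$$
A *solution* is a bounded positive $u\in C^2(D_{3R})$ that vanishes continuously on $\Gamma\cap\{|x'|<3R\}$ and satisfies
$$-\Delta u=f(X)u^{-\gamma},\qquad 0<\lambda\le f\le\Lambda .$$
We write $\|u\|=\sup_{D_{3R}}u$.

Let $\Sigma\subset\mathbb S^{n-1}$ be a Lipschitz domain and $K=\{r\theta:r>0,\ \theta\in\Sigma\}$. Let $\mu>0$ be the first Dirichlet eigenvalue of $\Sigma$. Let $E$ be the positive eigenfunction with $\max E=1$, extended by zero. The *frequency* $\phi>0$ is defined by $\phi(\phi+n-2)=\mu$, so that $H=r^\phi E(\theta)$ is harmonic in $K$. Put
$$\ell(r)=1+\log_+\frac1r,\qquad 
\omega(r)=\begin{cases}r^\alpha&\text{if }\phi>\alpha\quad\text{(sub-critical)},\\ r^\alpha\ell(r)&\text{if }\phi=\alpha\quad\text{(critical)},\\ r^\phi&\text{if }\phi<\alpha\quad\text{(super-critical)}.\end{cases}$$

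The main theorem of Guo, Li and Zhang is the following growth estimate [GLZ1, Theorem 1.2]. Part (i) is their (a)–(c), and part (ii) is their (d)–(e).

**Theorem 1.** *Let $u$ be a solution.*

*(i) If $D_{3R}\subset\overline K$, then*
$$u(X)\le C\|u\|\,\omega(|X|/R)\quad\text{in }D_{3R},\qquad C=C(n,L,\gamma,\lambda,\Lambda,\phi).$$

*(ii) If $K\cap B_{r_0}\subset D_{3R}$ for some $r_0>0$, then there is $c>0$ such that for all small $t>0$*
$$u(te_n)\ge\begin{cases}c\,t^{\min\{\alpha,\phi\}}&\text{if }\phi\ne\alpha,\\ c\,t^\alpha(\log\frac1t)^{\alpha/2}&\text{if }\phi=\alpha.\end{cases}$$

We have corrected two normalizations in (i).

- The bound printed in [GLZ1] has an extra factor $R^{-\alpha}$. For $R\le1$ this only weakens it. For $R\to\infty$ it makes the bound false, as the solution $c_\gamma x_n^\alpha$ with $\gamma>1$ shows.
- We write $\ell(|X|/R)$ in place of $\log(2R/|X|)$. The two are comparable for $|X|\le R$, but the latter can be negative in $D_R$.

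### Previous work

For smooth domains, the boundary growth is due to Crandall–Rabinowitz–Tartar [CRT], Lazer–McKenna [LM] and Gui–Lin [GL].

To my knowledge, the only previous proof of Theorem 1 in full is that of [GLZ1]. It first establishes well-posedness in Lipschitz domains and a nonlinear boundary Harnack principle. It then reduces to a model solution $U$ in a star-shaped cone, applies the classical boundary Harnack principle to bound $2^\alpha U(X/2)-U(X)$, and sums over dyadic scales.

Wu and Zhang [WZ] found the sharp rates for critical $C^{1,1}$ cones, using both boundary Harnack principles, Green function estimates and a discrete integral equation. Hu, Long, Tao, Wu and Zou [HLTWZ] obtained precise asymptotics at planar corners with $C^2$ sides, using a conformal chart. The classification of global solutions in [GLZ2] takes Theorem 1 as an input.

### What is new

1. **The proof of Theorem 1** (Sections 2 and 3). It uses no Harnack inequality, either interior or at the boundary. It also uses no existence theorem, Green function, modification of the cone or iteration over scales.
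2. **An upper bound without boundary regularity** (Proposition 2). It holds for subsolutions supported in an arbitrary open cone with $\mu>0$, with a constant depending only on $n,\gamma,\phi$.
3. **A better bound for every critical Lipschitz cone** (Theorem 4). It contains the refinement [GLZ1, Theorem 1.3] and the upper growth rates at the vertex from [WZ].

Section 5 adds a short derivation of the nonlinear boundary Harnack principle [GLZ1, Theorem 1.4] from the classical one. Sections 4 and 5 are not needed for Theorem 1. We do not revisit the results of [GLZ1] on well-posedness or on the continuity of quotients.

The use of spherical $L^2$ means is Carleman's method for subharmonic functions [C]; see also [FH]. Truncating away from $u=0$ is a common device for singular equations. The logarithmic subsolution in Section 3 is a small modification of the one in [GLZ1].

### Notation

Integrals without a stated domain are over $\mathbb S^{n-1}$, with respect to the uniform probability measure $\sigma$. We write $\Delta_\theta$ for the spherical Laplacian and set
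$$\mathcal Lk=k''+\frac{n-1}{r}k'-\frac{\mu}{r^2}k .$$
Then $\Delta(k(r)E(\theta))=E\,\mathcal Lk$ in $K$, and
$$\mathcal Lr^\beta=(\beta-\phi)(\beta+\phi+n-2)\,r^{\beta-2}.\tag{1}$$

## 2. The upper bounds

Call $u\in C(\overline{B_1})$ *admissible* if $u\ge0$, $u=0$ outside $K$, and $u$ is $C^2$ with $-\Delta u\le u^{-\gamma}$ in $B_1\cap\{u>0\}$. In particular $u(0)=0$. Write $M=\max u$.

**Proposition 2.** *Let $\Sigma\subset\mathbb S^{n-1}$ be any nonempty open set with first Dirichlet eigenvalue $\mu>0$. Every admissible $u$ satisfies*
$$u(X)\le C(n,\gamma,\phi)\,(1+M)\,\omega(|X|).$$

The idea is that only the set $\{u>|X|^\alpha\}$ matters. There the singular term is at most $|X|^{\alpha-2}$, and on each sphere this set stays away from $\partial K$.

We need a one-variable maximum principle. Let
$$\rho(r)=\frac{r^\phi-r^\alpha}{\alpha-\phi}\quad(\phi\neq\alpha),\qquad \rho(r)=r^\alpha\log\frac1r\quad(\phi=\alpha).$$
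Then $\rho\ge0$ on $[0,1]$ and $\rho(0)=\rho(1)=0$. By (1), or by its derivative in $\beta$ when $\phi=\alpha$,
$$\mathcal L\rho=-(\alpha+\phi+n-2)r^{\alpha-2}\le-\alpha r^{\alpha-2}.$$

**Lemma 3.** *Let $A,M\ge0$, and let $y\in C[0,1]$ satisfy $y(0)=0$ and $y(1)\le M$. Suppose that for each $s\in(0,1)$ with $y(s)>0$ there is a $C^2$ function $\eta$, defined near $s$, with*
$$\eta\le y,\qquad \eta(s)=y(s),\qquad \mathcal L\eta(s)\ge-As^{\alpha-2}.$$
*Then $y\le Y:=Mr^\phi+(A/\alpha)\rho$.*

*Proof.* Otherwise $y-Y$ has a positive maximum at some $s\in(0,1)$, and $y(s)>0$. Then $\eta-Y$ has a positive local maximum at $s$, so $\mathcal L(\eta-Y)(s)<0$. But $\mathcal L\eta(s)\ge-As^{\alpha-2}\ge\mathcal LY(s)$. ∎

*Proof of Proposition 2.*

**Step 1: truncation.** Let $v=u-|X|^\alpha$. Since $\Delta|X|^\alpha=\alpha(\alpha+n-2)|X|^{\alpha-2}\le 2n|X|^{\alpha-2}$,
$$\Delta v\ge-(2n+1)|X|^{\alpha-2}\quad\text{where }v>0.\tag{2}$$

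**Step 2: spherical means.** Let $y(r)=\big(\int v_+(r\theta)^2\,d\sigma\big)^{1/2}$. Fix $s\in(0,1)$ with $y(s)>0$, and put
$$\xi(\theta)=\frac{v_+(s\theta)}{y(s)},\qquad \eta(r)=\int v(r\theta)\,\xi(\theta)\,d\sigma .$$
The set $T=\{\theta:u(s\theta)\ge s^\alpha\}$ is a compact subset of $\Sigma$, and $v$ is $C^2$ near $sT$. Hence $\xi$ is Lipschitz with support in $T$, and $\eta$ is $C^2$ near $s$.

Since $\xi\geq0$ and $\int\xi^2=1$, Cauchy–Schwarz gives $\int\xi\le1$ and $\eta\le y$. Also $\eta(s)=y(s)$. Integration by parts and the variational definition of $\mu$ give
$$-\int\xi\,\Delta_\theta[v(s\theta)]\,d\sigma=y(s)\int|\nabla_\theta\xi|^2\,d\sigma\ \ge\ \mu\,\eta(s).\tag{3}$$
Writing $\Delta=\partial_r^2+\frac{n-1}r\partial_r+r^{-2}\Delta_\theta$ and using (3) and then (2), we get
$$\mathcal L\eta(s)\ge\int\xi(\theta)\,(\Delta v)(s\theta)\,d\sigma\ge-(2n+1)s^{\alpha-2}.$$
So Lemma 3 applies, and for $0<r\le1$
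$$\int u(r\theta)\,d\sigma\le r^\alpha+y(r)\le r^\alpha+Mr^\phi+\frac{2n+1}{\alpha}\rho(r)\le C(1+M)\,\omega(r).\tag{4}$$

**Step 3: from means to values.** Fix $X$ with $0<r=|X|\le\frac12$. The continuous function
$$Z\longmapsto (u(Z)-r^\alpha)_++\frac{r^{\alpha-2}}{2n}|Z-X|^2$$
is subharmonic in $B_1$. Indeed, its Laplacian is nonnegative where $u>r^\alpha$. At every other point the first summand attains its minimum, so the local sub-mean value inequality holds there too.

Average over $B_{r/2}(X)$. This ball lies in $\{r/2<|Z|<3r/2\}$ and has volume $3^{-n}|B_{3r/2}|$, so
$$u(X)\le2r^\alpha+3^n\max_{r/2\le s\le3r/2}\int u(s\theta)\,d\sigma .\tag{5}$$
Since $\omega(s)\le3\omega(r)$ in this range, (4) and (5) prove the claim for $|X|\le\frac12$. For $|X|>\frac12$ use $u\le M$. ∎

*Proof of Theorem 1(i).* Let $R_0=R/(1+L)$. Every point of $\overline{B_{R_0}}$ above $\Gamma$ lies in $D_{3R}$. Moreover $D_{3R}\subset K$, because $D_{3R}$ is open and $K$ is the interior of $\overline K$.

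Extend $u$ by zero below $\Gamma$. Then $\Lambda^{-\alpha/2}R_0^{-\alpha}u(R_0\,\cdot)$ is admissible, so
$$u(X)\le C\big(\Lambda^{\alpha/2}R_0^\alpha+\|u\|\big)\,\omega(|X|/R_0)\qquad\text{for }|X|\le R_0 .$$

In the ball $B_{R_0}(Re_n)\subset D_{3R}$ we have $-\Delta u\ge\lambda\|u\|^{-\gamma}$. Comparison with a paraboloid gives $\|u\|\ge\lambda\|u\|^{-\gamma}R_0^2/(2n)$, that is, $R_0^\alpha\le C\|u\|$. Since $\omega(|X|/R_0)\le(1+L)^2\omega(|X|/R)$, the claim follows for $|X|\le R_0$. For $|X|>R_0$ it is trivial, because then $\omega(|X|/R)\ge(1+L)^{-2}$. ∎

## 3. The lower bounds

*Proof of Theorem 1(ii).* Replacing $u$ by $\lambda^{-\alpha/2}r_0^{-\alpha}u(r_0\,\cdot)$, we may assume that $-\Delta u\ge u^{-\gamma}$ in $K\cap B_1$. Put $p=\alpha/2$, so that $p-1=-\gamma p$. Define $k$ on $[0,1]$ as follows.

| case | $k(r)$ | $-\mathcal Lk$ | upper bound for $k$ |
|---|---|---|---|
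| $\phi>\alpha$ | $r^\alpha-r^\phi$ | $(\phi-\alpha)(\alpha+\phi+n-2)\,r^{\alpha-2}$ | $r^\alpha$ |
| $\phi=\alpha$ | $r^\alpha(\ell^p-1)$ | $p\big(2\alpha+n-2+\frac{1-p}{\ell}\big)\,r^{\alpha-2}\ell^{p-1}$ | $r^\alpha\ell^p$ |
| $\phi<\alpha$ | $r^\phi-r^2$ | $(2-\phi)(n+\phi)$ | $1$ |

In each case $k(0)=k(1)=0$ and $k>0$ in between. The last two columns show that $0\le-\mathcal Lk\le C_0k^{-\gamma}$ for a constant $C_0$.

Let $w=C_0^{-p}k(r)E(\theta)$. Since $E\le1$, we have $-\Delta w\le w^{-\gamma}$ in $K\cap B_1$, and $w$ vanishes on the boundary of this set. If $w>u$ somewhere, then at a positive interior maximum of $w-u$ we would have
$$0\le-\Delta(w-u)\le w^{-\gamma}-u^{-\gamma}<0 .$$
Hence $u\ge w$. This proves (ii) when $e_n\in\Sigma$.

In general, fix a ball $B=B_\delta(P)$ with $\overline B\subset K$. Since $u\ge w$, the asserted lower bound holds for $\inf_Bu(t\,\cdot)$. It remains to transfer it to $e_n$.

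The open set
$$V=\big(B+[0,\infty)e_n\big)\cup\{x_n>L|x'|\}$$
is connected. Choose $\varepsilon<\delta$ and points $P=P_0,\dots,P_J=e_n$ with $|P_{j+1}-P_j|\le\varepsilon$ and $B_{5\varepsilon}(P_j)\subset V$. For small $t$ the set $tV$ lies above $\Gamma$, so $u(t\,\cdot)$ is defined, positive and superharmonic in all these balls. If $Z\in B_\varepsilon(P_{j+1})$, then $B_\varepsilon(P_j)\subset B_{3\varepsilon}(Z)\subset B_{5\varepsilon}(P_j)$, and the mean value inequality gives
$$u(tZ)\ge3^{-n}\inf_{B_\varepsilon(P_j)}u(t\,\cdot).$$
Therefore $u(te_n)\ge3^{-nJ}\inf_Bu(t\,\cdot)$, with $J$ independent of $t$. ∎

This completes the proof of Theorem 1.

## 4. A sharper bound for critical cones

For $\tau\ge1$ define the positive increasing function
$$I(\tau)=\int_\Sigma E\,(E+1/\tau)^{-\gamma}\,d\sigma .$$

**Theorem 4.** *Let $u$ be a solution, let $D_{3R}\subset\overline K$, and let $\phi=\alpha$. With $r=|X|/R$ and $\ell=\ell(r)$,*
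$$u(X)\le C\|u\|\,r^\alpha\big(\ell\,I(\ell)\big)^{\alpha/2}\quad\text{in }D_{3R},\qquad C=C(n,L,\gamma,\lambda,\Lambda,\Sigma).$$

*Proof.* By the rescaling at the end of Section 2, it suffices to prove
$$u(X)\le C(1+M)\,r^\alpha(\ell I(\ell))^{\alpha/2},\qquad r=|X|,$$
for admissible $u$. We repeat the three steps with $E$ as the test function.

**Step 1.** For constants $a,b>0$ let $v=u-r^\alpha(aE+b)$. Since $r^\alpha E$ is harmonic in $K$,
$$\Delta v\ge-r^{\alpha-2}\big((aE+b)^{-\gamma}+2nb\big)\quad\text{where }v>0.$$

**Step 2.** Let $y(r)=\int v_+(r\theta)E\,d\sigma$. Given $s\in(0,1)$ with $y(s)>0$, put
$$\xi=E\,\mathbf 1_{\{v(s\,\cdot)>0\}},\qquad \eta(r)=\int v(r\theta)\,\xi\,d\sigma .$$
As before, $\eta$ is $C^2$ near $s$, $\eta\le y$ and $\eta(s)=y(s)$.

The analogue of (3) is Kato's inequality, whose proof we recall. Take smooth convex functions $F_j$ with $F_j=0$ on $(-\infty,1/j]$ and $F_j'=1$ on $[2/j,\infty)$. For $z=v(s\,\cdot)$ we have $F_j(z)\in C_c^2(\Sigma)$, so
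$$\int EF_j'(z)\,\Delta_\theta z\le\int E\,\Delta_\theta [F_j(z)]=-\mu\int EF_j(z).$$
Letting $j\to\infty$ gives $-\int\xi\,\Delta_\theta z\ge\mu\eta(s)$. Thus Lemma 3 applies with
$$A=2nb+\int E(aE+b)^{-\gamma}\,d\sigma,$$
and it yields
$$\int u(r\theta)E\,d\sigma\le W(r):=r^\alpha\Big(1+M+a+b+\frac A\alpha\ell(r)\Big).$$

**Step 3.** The number $Q=\sup_{X\neq0} u(X)/W(|X|)$ is finite by Proposition 2. Choose $\delta=\delta(n,\Sigma)\in(0,1)$ so small that $m:=\sigma\{0<E<\delta\}\le\frac12\,3^{-n-1}$. Splitting $\Sigma$ into $\{E\ge\delta\}$ and $\{E<\delta\}$ gives
$$\int u(s\theta)\,d\sigma\le(\delta^{-1}+mQ)\,W(s).$$
Insert this in (5), using $W(s)\le3W(r)$ for $r/2\le s\le3r/2$. For $r>\frac12$ use $u\le M\le4W(r)$ instead. We obtain $Q\le2+3^{n+1}\delta^{-1}+Q/2$. Hence $Q\le C(n,\Sigma)$, for every choice of $a$ and $b$.

Finally, given $X$, put $\tau=\ell(|X|)$ and choose
$$a=(\tau I(\tau))^{\alpha/2},\qquad b=a/\tau .$$
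Then $A\tau=2na+a^{-\gamma}\tau I(\tau)=(2n+1)a$, so $u(X)\le C(1+M+a)|X|^\alpha$. Since $a\ge I(1)^{\alpha/2}>0$, this proves the claim. ∎

**Corollary 5.** *In the setting of Theorem 4, suppose that $\int_\Sigma E^{1-\gamma}\,d\sigma<\infty$. Then*
$$u(X)\le C\|u\|\,r^\alpha\ell(r)^{\alpha/2},$$
*which is the rate of the lower bound in Theorem 1(ii). The integral is finite if $\gamma\le1$. It is also finite under the hypothesis of [GLZ1, Theorem 1.3], namely that $-\Delta w=H^{-\gamma}$ has a solution $w\in C(\overline{K\cap B_1})$ with zero boundary values.*

*Proof.* Since $I(\tau)\le\int_\Sigma E^{1-\gamma}$, only the last assertion needs proof. The function $w$ is bounded and nonnegative, and it is smooth in $K\cap B_1$. Fix $0\le\zeta\in C_c^\infty(0,1)$, not identically zero, and put
$$\psi(\theta)=\int_0^1w(r\theta)\zeta(r)\,dr .$$
Multiply the equation by $r^2\zeta$ and integrate by parts in $r$. This gives $-\Delta_\theta\psi\ge cE^{-\gamma}-C$ in $\Sigma$.

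Now test with $F_j(E)\in C_c^\infty(\Sigma)$, which satisfies $-\Delta_\theta[F_j(E)]\le\mu$. We get
$$c\int_\Sigma F_j(E)E^{-\gamma}\,d\sigma\le C+\mu\sup\psi .$$
Fatou's lemma finishes the proof. ∎

Theorem 4 has two further consequences.

- For $\gamma>1$ we have $I(\tau)\le\tau^{\gamma-1}$. So for every critical Lipschitz cone, the factor $\ell$ in Theorem 1(i) improves to $\ell^{\max\{1,\gamma\}/(1+\gamma)}$, with a constant that may depend on $\Sigma$.
- If $\Sigma$ is $C^{1,1}$, then $E$ is comparable to the distance to $\partial\Sigma$. The factor $(\ell I(\ell))^{\alpha/2}$ is then comparable, for large $\ell$, to
$$\ell^{\frac1{1+\gamma}}\ \ (\gamma<2),\qquad(\ell\log\ell)^{\frac13}\ \ (\gamma=2),\qquad \ell^{\frac{\gamma-1}{\gamma+1}}\ \ (\gamma>2).$$
These are the rates at the vertex that were found and shown to be sharp in [WZ].

## 5. The nonlinear boundary Harnack principle

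Only this section uses the classical Carleson estimate and boundary Harnack principle [K, CFMS, DS]. They state that if $h,\tilde h$ are positive harmonic functions in $D_{5/2}$ vanishing continuously on $\Gamma$, then
$$h\le C\,h(e_n)\quad\text{and}\quad \frac h{\tilde h}\le C\,\frac{h(e_n)}{\tilde h(e_n)}\quad\text{in }D_2,\qquad C=C(n,L).\tag{6}$$
Comparisons of the type (7) below also appear in [GLZ2] and [HLTWZ].

**Theorem 6.** *Let $u,v$ be solutions with the same $f$, and let $P=Re_n$. With $C=C(n,L,\gamma,\lambda,\Lambda)$,*
$$\frac uv\le1+C\,\frac{u(P)}{v(P)}\quad\text{in }D_{2R},\qquad\quad R^\alpha+\sup_{D_{2R}}u\le C\,u(P).$$

*Proof.* Rescale so that $R=1$. Let $h_u$ and $h_v$ be the harmonic functions in $D_{5/2}$ with the boundary values of $u$ and $v$. Take $d=d(L)$ with $D_3\subset B_d$, and put $q=1+\Lambda(d^2-|X|^2)/(2n)$. Then
$$h_u\le u\le h_u+\min\{v,q\}\quad\text{in }D_{5/2}.\tag{7}$$
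The first inequality holds because $u$ is superharmonic. For the second, at a positive maximum of $u-h_u-v$ we would have $u>v$, and at a positive maximum of $u-h_u-q$ we would have $u>1$. In either case the Laplacian of that difference would be positive there, which is impossible.

Next we show $h_u(e_n)\ge c$. Let $\delta=1/(4(1+L))$ and consider the column $G=D_{5/2}\cap\{|x'|<\delta\}$. For $Z$ on the top of $G$, compare $u$ with the subsolution $c(\delta^2-|X-Z|^2)$ in $B_\delta(Z)\subset D_3$. This shows that $h_u=u\ge c$ on the top of $G$.

Let $\chi>0$ be a first Dirichlet eigenfunction of $\{|x'|<\delta\}$, with eigenvalue $\kappa^2$, $\kappa>0$. The harmonic function $\chi(x')\sinh(\kappa(x_n-\frac12))$ is nonpositive on the bottom and sides of $G$ and bounded on its top. A small fixed multiple of it therefore lies below $h_u$, and so $h_u(e_n)\ge c$.

By (7), $c\le h_u(e_n)\le u(e_n)\le Ch_u(e_n)$, and the same holds for $v$. Now (6) and (7) give, in $D_2$,
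$$u\le v+C\frac{h_u(e_n)}{h_v(e_n)}h_v\le\Big(1+C\frac{u(e_n)}{v(e_n)}\Big)v,\qquad u\le h_u+C\le Cu(e_n).\qquad∎$$

Together with the same statement for $v/u$, this gives the second and third estimates of [GLZ1, Theorem 1.4] as printed. It also gives the first,
$$u/v\le C\max\{1,\sup u/\sup v\}$$
and the corresponding lower bound, with the suprema taken over $D_{2R}$.

The suprema over $D_{3R}$ printed there cannot be used. Take $g=0$, $f=1$ and $R=1$, and let $u$ have boundary data $Nx_n$. Let $v$ have data with maximum $3N$, supported in so small a part of the top of $D_3$ that their harmonic extension is at most $1$ at $e_n$. These solutions exist by [GLZ1, Theorem 1.1]. By the argument for (7), applied in $D_3$, both suprema are $3N+O(1)$, while $u(e_n)/v(e_n)\ge cN$.
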